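\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
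\newcommand{\U}[1]{U\langle #1\rangle}
\newcommand{\bn}{\mathbf{n}}

\title{Haar traces and the structure of dual groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each of the five natural convolutions, we determine all the dual groups, algebraic or $C^*$-algebraic, which carry a Haar state or a Haar trace. A dual group has a free Haar trace if and only if its group of characters is compact, and every $C^*$-dual group has one. In contrast, a tensor Haar trace exists only on the unitary dual groups and on the group algebras of free groups. These results rest on two structure theorems. Every dual group is the unitary group of a pointed $*$-coalgebra, and every $C^*$-dual group is a product of unitary dual groups.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\cA$ be a unital $*$-algebra. Following Voiculescu~\cite{Voi}, one says that $\cA$ defines a \emph{dual group} $G$ when it has a coproduct with values in the free product $\cA\sqcup\cA$, a counit and a coinverse. The basic example is the unitary dual group $\U n$, defined by Brown's algebra $U_n^{\nc}$ of coefficients of a universal unitary matrix~\cite{Bro}. States on $\cA$ can be convolved according to each of the five natural independences~\cite{Mur}. Since every compact quantum group has a Haar state~\cite{Wor}, one wants to know which dual groups have an absorbing state.

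C\'ebron and Ulrich settled this question for $\U n$ in~\cite{CU}. When $n\geq 2$, none of the five convolutions has a Haar state. However, the free and the tensor convolutions each have a \emph{Haar trace}, that is, a tracial state which absorbs all tracial states. The free one is a state of McClanahan~\cite{McC}, and it was studied further in~\cite{Bar,BCFMW}. These works concern $\U n$, and we know of no existence criterion for general dual groups.

In this paper, we give the answer for all dual groups in the algebraic sense of~\cite{CU}, and for all dual groups in the category of unital $C^*$-algebras (Theorem~\ref{main}). Call $G$ \emph{compact} if the group of characters of $\cA$ is compact, which is automatic for a $C^*$-algebra. The complete list is as follows, where $\U1^\Lambda$ is defined by the algebra of the free group on an arbitrary set $\Lambda$.

\begin{center}
\begin{tabular}{@{}lll@{}}\toprule
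Convolution & A Haar trace exists on & A Haar state exists on\\ \midrule
free & all compact dual groups & $\U1^\Lambda$\\
tensor & $\U n$ and $\U1^\Lambda$ & $\U1^\Lambda$\\
each of the other three & $\{1\}$ and $\U1$ & $\{1\}$ and $\U1$\\ \bottomrule
\end{tabular}
\end{center}

\noindent Thus the free half of the theorem of C\'ebron and Ulrich holds under the sole assumption of compactness, which is also necessary. The tensor half already fails for $\U2\times\U1$.

Most of the work consists in finding out what the dual groups are. Kan proved that the cogroups in the category of groups are free~\cite{Kan}. Freeness theorems are also known for connected graded algebras and for complete algebras, by the work of Berstein, Zhang and Fresse~\cite{Ber,Zha,Fre}; see~\cite{BH} for a general study of cogroups in categories of rings. These theorems do not cover an algebra such as $U_n^{\nc}$. The construction of cogroups from coalgebras is classical, and we prove that it gives every dual group, with no assumption of grading, completeness or finite generation (Theorem~\ref{algebraic}). It follows that the compact dual groups are the products of unitary dual groups. The proof uses the Steinberg relations and the Whitehead lemma of algebraic $K$-theory~\cite{Mil}.

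That argument is based on derivations at the counit, and a $C^*$-algebra has no nonzero bounded ones. We nevertheless prove that every $C^*$-dual group is a product of unitary dual groups (Theorem~\ref{cstar}), without assuming that it has a dense algebraic subobject or any nontrivial finite-dimensional representation. We borrow from the representation theory of infinite-dimensional groups the idea, due to Olshanski and others, of multiplying double cosets~\cite{Ner}. In our situation the double cosets form a compact convex set, and the affine functions on this set provide the matrix coefficients. Voiculescu also allows projective limits of $C^*$-algebras, and we do not treat that setting.

Section~\ref{prelim} fixes the definitions. Sections~\ref{secalg} and~\ref{seccstar}, which are independent of each other, contain the two structure theorems. Section~\ref{sechaar} is devoted to Haar states and Haar traces.

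\section{Preliminaries}\label{prelim}

Algebras are complex, associative and unital, and homomorphisms are unital. We write $E_{ij}$ for the matrix units and $\tr_n$ for the normalized trace of $\M_n(\C)$. Linear maps are applied to matrices entry by entry. Scalar products are linear on the right.

\subsection{Dual groups}

\begin{defi}
A \emph{dual group} $G=(\cA,\Delta,\delta,\Sigma)$ consists of a $*$-algebra $\cA$ and of $*$-homomorphisms $\Delta:\cA\to\cA\sqcup\cA$, $\delta:\cA\to\C$ and $\Sigma:\cA\to\cA$ with the following property. For every $*$-algebra $\cB$, the set $G(\cB)$ of $*$-homomorphisms $\cA\to\cB$ is a group with product $gg'=(g\sqcup g')\circ\Delta$, unit $1=\delta(\cdot)1_\cB$ and inverse $g^{-1}=g\circ\Sigma$.

A \emph{$C^*$-dual group} is defined in the same way with $C^*$-algebras and their full unital free product. We call $G$ \emph{compact} if $G(\C)$ is compact for pointwise convergence.
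\end{defi}

This is equivalent to the usual axioms of coassociativity, counit and coinverse. By Yoneda's lemma, dual groups are the same thing as representable functors with values in groups. In particular, every $*$-homomorphism $\cB\to\cB'$ induces a group homomorphism $G(\cB)\to G(\cB')$, a fact which we call \emph{naturality}. For instance, block diagonal sums satisfy $(g\oplus g')(z\oplus z')=gz\oplus g'z'$.

The unitary dual group $\U n$ is the functor which sends $\cB$ to the unitary group of $\M_n(\cB)$. It is represented by $U_n^{\nc}$. For a family $\bn=(n_\alpha)_{\alpha\in\Lambda}$ of positive integers, indexed by an arbitrary set, we put
$$\U\bn=\prod_{\alpha\in\Lambda}\U{n_\alpha}.$$
Its algebra is the free product of the algebras $U^{\nc}_{n_\alpha}$. It is generated by the entries of unitary matrices $u^\alpha$, and $\Delta(u^\alpha)=u^{\alpha(1)}u^{\alpha(2)}$, where the exponents indicate the legs of the free product. The enveloping $C^*$-algebra defines a $C^*$-dual group. It has the same states, and we denote it by the same symbol.

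\subsection{Convolutions}
Let $\phi_1,\phi_2$ be states on $\cA$, and consider a word $a_1\cdots a_r$ in $\cA\sqcup\cA$, where $a_i$ belongs to the leg $\epsilon_i$ and $\epsilon_i\neq\epsilon_{i+1}$. The free product of $\phi_1$ and $\phi_2$ vanishes on this word if $\phi_{\epsilon_i}(a_i)=0$ for all $i$. When all the $a_i$ lie in $\ker\delta$, the tensor, boolean and monotone products take respectively the values
$$\phi_1\Big(\prod_{\epsilon_i=1}a_i\Big)\phi_2\Big(\prod_{\epsilon_i=2}a_i\Big),\qquad \prod_i\phi_{\epsilon_i}(a_i),\qquad \phi_1\Big(\prod_{\epsilon_i=1}a_i\Big)\prod_{\epsilon_i=2}\phi_2(a_i).$$
The anti-monotone product is obtained from the last formula by exchanging the roles of the legs. Composing with $\Delta$ gives the five convolutions $\star_F,\star_T,\star_B,\star_M,\star_{AM}$.

\begin{defi}[\cite{CU}]
A \emph{Haar state} for a convolution $\star$ is a state $h$ such that $h\star\phi=h=\phi\star h$ for every state $\phi$. A \emph{Haar trace} is a tracial state $h$ which satisfies these identities for every tracial state $\phi$.
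\end{defi}

We will use the following two existence results.

\begin{thm}[Theorems 2.2 and 2.4 of~\cite{CU}]\label{known}
The uniform measure on the circle $\T$ is a Haar state on $\U1$ for the five convolutions. For every $n\geq1$, there is a tensor Haar trace on $\U n$.
\end{thm}

\subsection{Making conjugation inner}\label{inner}
The unitary group $U(\cB)$ acts on $G(\cB)$ by conjugating the values, and naturality shows that it acts by automorphisms. The functor
$$\tG(\cB)=G(\cB)\rtimes U(\cB)$$
is again a dual group. It is represented by $\tA=\cA\sqcup\C[t,t^{-1}]$, with $t$ unitary, or by the free product of $\cA$ and $C(\T)$ in the $C^*$-case. We keep the letters $\Delta,\delta,\Sigma$ for its structure maps. The original $G$ is the kernel of the homomorphism $g\mapsto g(t)$ from $\tG$ to $\U1$.

We regard $U(\cB)$ as a subgroup of $\tG(\cB)$, so an expression such as $wg$ always denotes a product in this group. The advantage of $\tG$ is the formula
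\begin{equation}\label{conj}
(wgw^{-1})(a)=w\,g(a)\,w^{-1}\qquad (g\in\tG(\cB),\ w\in U(\cB),\ a\in\tA).
\end{equation}
In particular, the scalars of modulus one are central in $\tG(\cB)$.

\section{The structure of dual groups}\label{secalg}

A \emph{$*$-coalgebra} is a coalgebra $C$, with coproduct $\Delta_C(c)=\sum c_{(1)}\otimes c_{(2)}$ and counit $e$, together with an antilinear involution $\sharp$ such that $\Delta_C(c^\sharp)=\sum c_{(2)}^\sharp\otimes c_{(1)}^\sharp$. For a $*$-algebra $\cB$, the space $\Hom(C,\cB)$ of linear maps is a $*$-algebra for
$$(f*f')(c)=\sum f(c_{(1)})f'(c_{(2)}),\qquad f^\sharp(c)=f(c^\sharp)^*.$$
Given a group-like element $c_0=c_0^\sharp$, the functor
\begin{equation}\label{model}
\cB\longmapsto\{f\in\Hom(C,\cB): f\text{ is unitary and }f(c_0)=1\}
\end{equation}
is defined by generators and relations, so it is a dual group.

\begin{thm}\label{algebraic}
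Let $G$ be a dual group.
\begin{enumerate}
\item $G$ is isomorphic to~\eqref{model} for some $C$ and $c_0$.
\item $G$ is compact if and only if it is isomorphic to $\U\bn$ for some family $\bn$.
\end{enumerate}
\end{thm}

\begin{proof}
We construct the coalgebra in Section~\ref{elementary} and the isomorphism in Section~\ref{linearization}. The involution is treated in Section~\ref{involution}, which completes the first item. The second item is contained in Proposition~\ref{compact}.
\end{proof}

\subsection{Elementary matrices}\label{elementary}
We first forget the involutions. For an algebra $\cB$, let $\Gamma(\cB)$ be the set of all algebra homomorphisms $\tA\to\cB$. It is a group for the product defined by $\Delta$. It contains the group $\cB^\times$ of invertible elements, and~\eqref{conj} holds for $w\in\cB^\times$.

Let $I\subset\tA$ be the kernel of $\delta$, and put $C=I/I^2$. For a vector space $N$, we identify $\Hom(C,N)$ with the space of linear maps $f:\tA\to N$ such that $f(ab)=\delta(a)f(b)+f(a)\delta(b)$. Let $c_0$ be the class of $t-1$, and let $e\in\Hom(C,\C)$ be defined by $e(\cA)=0$ and $e(t)=1$.

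\begin{lm}\label{square}
Let $\C\oplus N$ be an algebra with $N^2=0$. The kernel of $\Gamma(\C\oplus N)\to\Gamma(\C)$ consists of the maps $\delta+f$ with $f\in\Hom(C,N)$, and the group product of $\delta+f$ and $\delta+f'$ is $\delta+f+f'$.
\end{lm}

\begin{proof}
The first assertion is immediate. In $\Gamma(\C\oplus N\oplus N)$, the product of $\delta+(f,0)$ and $\delta+(0,f')$ is $\delta+(f,f')$, as one sees from the two projections onto $\C\oplus N$. Now apply the homomorphism which adds the two copies of $N$.
\end{proof}

Put $R=\Hom(C,\cB)$. For $f\in R$ and $i\neq j$, let
$$x_{ij}(f)=\delta+fE_{ij}\in\Gamma(\M_k(\cB)).$$
By Lemma~\ref{square}, $x_{ij}$ is additive, and $x_{ij}(f)$ commutes with $x_{pq}(f')$ if $j\neq p$ and $q\neq i$. Moreover, $x_{ij}(e)$ is the invertible matrix $1+E_{ij}$. We write $[x,y]=xyx^{-1}y^{-1}$.

\begin{lm}
There is a linear map $\Delta_C:C\to C\otimes C$ whose convolution product satisfies
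\begin{equation}\label{steinberg}
[x_{ij}(f),x_{jl}(f')]=x_{il}(f*f')
\end{equation}
for distinct $i,j,l$, and $e*f=f=f*e$.
\end{lm}

\begin{proof}
Consider the algebra $\C\oplus C^{(1)}\oplus C^{(2)}\oplus(C\otimes C)$ in which $c^{(1)}c'^{(2)}=c\otimes c'$, all other products between the last three summands being zero. Let $d:\tA\to C$ correspond to $\Id_C$. By Lemma~\ref{square}, the commutator of $\delta+d^{(1)}$ and $\delta+d^{(2)}$ is trivial modulo $C\otimes C$. It is therefore equal to $\delta+\Delta_C$ for some $\Delta_C\in\Hom(C,C\otimes C)$. Applying the homomorphism given by $c^{(1)}\mapsto f(c)E_{ij}$ and $c^{(2)}\mapsto f'(c)E_{jl}$ yields~\eqref{steinberg}.

By~\eqref{conj}, the matrix $1+E_{12}$ conjugates $x_{23}(f)$ into $x_{13}(f)x_{23}(f)$, and $1+E_{23}$ conjugates $x_{12}(-f)$ into $x_{12}(-f)x_{13}(f)$. Hence $e*f=f=f*e$.
\end{proof}

\subsection{The linearization}\label{linearization}
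For $g\in\Gamma(\cB)$, the conjugate of $x_{12}(f)$ by $g\oplus1$ takes upper triangular values and has trivial diagonal. So we can define $g\cdot f\in R$ and $\theta(g)\in R$ by
\begin{equation}\label{theta}
(g\oplus1)\,x_{12}(f)\,(g\oplus1)^{-1}=x_{12}(g\cdot f),\qquad \theta(g)=g\cdot e.
\end{equation}
The map $\theta$ is natural in $\cB$, and $\theta(\lambda)=\lambda e$ for $\lambda\in\C^\times$.

\begin{prop}
The triple $(C,\Delta_C,e)$ is a coalgebra, and $\theta$ is a group isomorphism from $\Gamma(\cB)$ onto $R^\times$. The element $c_0$ is group-like, and $\theta(g)(c_0)=g(t)$.
\end{prop}

\begin{proof}
The element $g\oplus1\oplus1$ commutes with $x_{23}(f')$. Conjugating~\eqref{steinberg} by it, we get $g\cdot(f*f')=(g\cdot f)*f'$. Taking $f=e$ gives $g\cdot f'=\theta(g)*f'$. Consequently,
\begin{equation}\label{partial}
\theta(gg')=\theta(g)*\theta(g'),\qquad \theta(g)*(f*f')=(\theta(g)*f)*f'.
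\end{equation}

Identify $\Hom(C,\M_2(\cB))$ with $\M_2(R)$. We claim that
\begin{equation}\label{thetax}
\theta(x_{12}(f))=\begin{pmatrix}e&f\\0&e\end{pmatrix},\qquad \theta(x_{21}(f))=\begin{pmatrix}e&0\\f&e\end{pmatrix}.
\end{equation}
Indeed, the element $x_{12}(e)$ for the algebra $\M_2(\cB)$ is $x_{13}(e)x_{24}(e)\in\Gamma(\M_4(\cB))$. By~\eqref{steinberg}, its conjugate by $x_{12}(f)$ is $x_{13}(e)x_{14}(f)x_{24}(e)$. This is the first formula, and the second is symmetric.

Apply the second identity of~\eqref{partial} over $\M_2(\cB)$ to $x_{12}(f)$, $f'E_{21}$ and $f''E_{11}$. The $(1,1)$ entry gives $f*(f'*f'')=(f*f')*f''$. Choosing for $\cB$ the tensor algebra of $C$, we see that $C$ is a coalgebra. Thus $\theta$ is a homomorphism into $R^\times$.

If $\theta(g)=e$, then $g\oplus1$ commutes with $1+E_{12}$ in the group. By~\eqref{conj}, every matrix $\Diag(g(a),\delta(a))$ commutes with $1+E_{12}$, so $g=1$. Hence $\theta$ is injective.

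Let $f\in R^\times$. The Whitehead identity
$$\begin{pmatrix}f&0\\0&f^{-1}\end{pmatrix}=
\begin{pmatrix}e&f\\0&e\end{pmatrix}\begin{pmatrix}e&0\\-f^{-1}&e\end{pmatrix}\begin{pmatrix}e&f-e\\0&e\end{pmatrix}\begin{pmatrix}e&0\\e&e\end{pmatrix}\begin{pmatrix}e&-e\\0&e\end{pmatrix}$$
and~\eqref{thetax} show that $\Diag(f,f^{-1})=\theta(z)$ for some $z\in\Gamma(\M_2(\cB))$. By naturality and injectivity, $z$ is invariant under conjugation by $\Diag(1,-1)$. Therefore $z=g\oplus g'$, and $\theta(g)=f$.

Finally, evaluation at $t$ is a group homomorphism. Applied to~\eqref{steinberg} and~\eqref{theta}, it gives $(f*f')(c_0)=f(c_0)f'(c_0)$ and $\theta(g)(c_0)=g(t)$.
\end{proof}

\subsection{The involution}\label{involution}
Let $\sharp$ be the involution of $C$ induced by $a\mapsto-a^*$. Since $t^*=t^{-1}$, it fixes $c_0$. Let $\cB$ be a $*$-algebra. The formula $g^\dagger(a)=g(a^*)^*$ defines an automorphism of $\Gamma(\cB)$, because $\Delta$ is a $*$-homomorphism. Its fixed points form $\tG(\cB)$, and $x_{ij}(f)^\dagger=x_{ji}(-f^\sharp)$.

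Applying $\dagger$ to~\eqref{steinberg} gives $(f*f')^\sharp=f'^\sharp*f^\sharp$ for every $\cB$. So $C$ is a $*$-coalgebra, and $e^\sharp=e$. Applying $\dagger$ to~\eqref{theta} gives
$$(g^\dagger\oplus1)\,x_{21}(-e)\,(g^\dagger\oplus1)^{-1}=x_{21}(-\theta(g)^\sharp).$$
We take the image by $\theta$ and use~\eqref{thetax} to obtain $\theta(g^\dagger)^{-1}=\theta(g)^\sharp$. Thus $\theta$ maps $\tG(\cB)$ onto the unitary group of $R$, and it maps $G(\cB)$ onto~\eqref{model}.

\subsection{The compact case}

\begin{prop}\label{compact}
The following are equivalent:
\begin{enumerate}
\item[(a)] $G$ is compact;
\item[(b)] for every $c\in C$, the set $\{\theta(\chi)(c):\chi\in G(\C)\}$ is bounded;
\item[(c)] $G$ is isomorphic to $\U\bn$ for some $\bn$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (c) implies (a). Since $\theta(\chi)=\chi\circ\theta(\Id_\cA)$, (a) implies (b).

Assume (b). The unitary elements of $\Hom(C,\C)$ are the $\lambda\theta(\chi)$ with $\lambda\in\T$, so they are pointwise bounded. By the fundamental theorem on coalgebras~\cite{Swe}, $C$ is the union of its finite-dimensional subcoalgebras $F$, and we may take them stable under $\sharp$. In particular, exponential series converge pointwise on $C$.

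Fix such an $F$, and put $V_F=\Hom(F,\C)$. Each skew-adjoint $X\in V_F$ extends to a skew-adjoint element of $\Hom(C,\C)$. Hence the exponentials $\exp(sX)$, for all such $X$ and all real $s$, lie in one bounded subgroup of $V_F^\times$. Averaging over its compact closure, we find a scalar product on $V_F$ for which left multiplication by each such $X$ is skew-adjoint. The left regular representation is then a faithful $*$-representation, so $V_F$ is a finite-dimensional $C^*$-algebra.

It follows that $C$ is the direct sum of its simple subcoalgebras, each of them dual to a matrix algebra with its usual involution. Therefore $\Hom(C,\cB)=\prod_\alpha\M_{n_\alpha}(\cB)$ as $*$-algebras. One of the simple subcoalgebras is $\C c_0$, and the condition $f(c_0)=1$ removes the corresponding factor.
\end{proof}

\begin{rmq}
In~\cite[Remark 1.5]{CU}, a dual group $G$ is called a dual group \emph{of} the classical group $G(\C)$. By Theorem~\ref{algebraic}, the compact groups which occur as $G(\C)$ are exactly the products of unitary groups. For $n\geq2$, this excludes $O(n)$, $SU(n)$ and the symmetric group $S_n$.
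\end{rmq}

\section{The structure of \texorpdfstring{$C^*$}{C*}-dual groups}\label{seccstar}

\begin{thm}\label{cstar}
Every $C^*$-dual group is isomorphic to $\U\bn$ for some family $\bn$.
\end{thm}

The proof occupies this section and is divided into five steps, in which we
\begin{enumerate}
\item show that the double cosets of representations are separated by a space $\cL$ of elements of the $C^*$-algebra;
\item show that the elements of $\cL$ behave like affine functions;
\item turn the double cosets into the unit ball of a Banach algebra;
\item obtain unitary matrices from the Peter--Weyl theorem;
\item prove that these matrices generate the $C^*$-algebra freely.
\end{enumerate}

Let $G$ be a $C^*$-dual group, and let $A$ be the $C^*$-algebra of $\tG$. For a Hilbert space $H$, we write $\tG(H)$ for $\tG(B(H))$. This is the set of representations of $A$ on $H$. Since $\Delta(a)$ is a norm limit of sums of words, the product of $\tG(H)$ is continuous for pointwise strong convergence. The inclusion $U(H)\subset\tG(H)$ is continuous for the strong topology.

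For a unit vector $\Omega\in H$, let $\phi_{g,\Omega}=\langle\Omega,g(\cdot)\Omega\rangle$. We say that $k\in\tG(H)$ \emph{fixes} $\Omega$ if $\phi_{k,\Omega}=\delta$. This means that $k=1\oplus k_0$ on $\C\Omega\oplus\Omega^\perp$. Such elements form a subgroup, which contains the unitaries $w$ with $w\Omega=\Omega$.

\subsection*{Step 1}
Let $S$ be the state space of $A$, with the weak$^*$ topology. We write $\phi\sim\psi$ if
$$\phi=\phi_{z,\Omega}\quad\text{and}\quad\psi=\phi_{kzk',\Omega}$$
for some $H$, some unit vector $\Omega$, and some $z,k,k'\in\tG(H)$ such that $k$ and $k'$ fix $\Omega$.

\begin{lm}\label{relation}
The relation $\sim$ is an equivalence relation, its graph is compact and convex, and the class of $\delta$ is $\{\delta\}$.
\end{lm}

\begin{proof}
Reflexivity and symmetry are clear, and so is the last assertion. For transitivity, let $\phi$ and $\phi'$ be the states of $kzk'$ and $lz'l'$, where $z$ and $z'$ both have state $\psi$. We can write $z=\pi\oplus r$ and $z'=\pi\oplus r'$, where $\pi$ is the GNS representation of $\psi$. Put $Z=\pi\oplus r\oplus r'$, and extend $k,k',l,l'$ by the unit on the summand where they are not defined. Then $\phi$ and $\phi'$ are the states of $kZk'$ and $lZl'$, so $\phi\sim\phi'$.

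Consider the compact convex set of states on $A\sqcup A\sqcup A$ which restrict to $\delta$ on the first and third legs. Map such a state to the pair formed by its restriction to the second leg and its composition with the iterated coproduct. This map is continuous and affine. By the GNS construction, its image is the graph of $\sim$.
\end{proof}

Let $\cL$ be the space of all $a\in A$ such that $\phi(a)=\psi(a)$ whenever $\phi\sim\psi$. It is closed and self-adjoint. The next lemma is in the spirit of the embedding theorems for abstract compact convex sets~\cite{Law}.

\begin{lm}\label{separation}
Two states which agree on $\cL$ are equivalent.
\end{lm}

\begin{proof}
We first prove a cancellation property. Given states $\phi,\psi,\omega$, let $J$ be the closed set of all $s\in[0,1]$ such that $s\phi+(1-s)\omega\sim s\psi+(1-s)\omega$. Let $s\in J$. Mixing both sides with $\phi$, with weights $\frac1{1+s}$ and $\frac s{1+s}$, we get
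$$\frac{2s}{1+s}\phi+\frac{1-s}{1+s}\omega\ \sim\ \frac{s}{1+s}(\phi+\psi)+\frac{1-s}{1+s}\omega.$$
The same holds with $\phi$ and $\psi$ exchanged, so $\frac{2s}{1+s}\in J$. By iteration, if $J$ contains some $s>0$, then $1\in J$ and $\phi\sim\psi$.

The set $N=\{r(\phi'-\psi'):r\geq0,\ \phi'\sim\psi'\}$ is a symmetric convex cone, hence a real vector space of hermitian functionals. Suppose that $\phi-\psi=r(\phi'-\psi')$ with $\phi'\sim\psi'$. For $s=\frac1{1+r}$, we have
$$s\phi+(1-s)\psi'=s\psi+(1-s)\phi'\sim s\psi+(1-s)\psi',$$
and cancellation gives $\phi\sim\psi$. Thus
\begin{equation}\label{NS}
\phi-\psi\in N\iff\phi\sim\psi.
\end{equation}
By the Jordan decomposition, $S-S$ is the set of hermitian functionals of norm at most $2$ which vanish at $1$. So~\eqref{NS} shows that the ball of radius $2$ of $N$ is the image of the graph of $\sim$ by subtraction. In particular, it is weak$^*$ compact. By the Krein--\v Smulian theorem, $N$ is weak$^*$ closed. It is therefore the annihilator of the self-adjoint part of $\cL$, and we conclude by~\eqref{NS}.
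\end{proof}

\subsection*{Step 2}
Fix $a\in\cL$, $g,z\in\tG(H)$ and a unit vector $\Omega\in H$. Given a contraction $T\in B(H)$, choose a unitary $W$ on some space $H\oplus H'$ whose compression to $H$ is $T$, and choose $g',z'\in\tG(H')$. Put
$$\beta_{g,z}(T)=\big\langle\Omega,\big((g\oplus g')W(z\oplus z')\big)(a)\,\Omega\big\rangle.$$

\begin{lm}\label{affine}
The number $\beta_{g,z}(T)$ does not depend on these choices, and $\beta_{g,z}$ is affine on the unit ball of $B(H)$.
\end{lm}

\begin{proof}
We can factor out $1\oplus g'$ on the left and $1\oplus z'$ on the right. They fix $\Omega$, so we may take $g'=z'=1$. Adding an identity summand to $W$ changes nothing. After adding large enough ones, any two dilations of $T$ are related by $W'=(1\oplus v)W(1\oplus v')$, with $v,v'$ unitary. Indeed, the components $H\to H'$ of $W$ and $W'$ both have modulus $(1-T^*T)^{1/2}$, so we can choose $v$ such that $(1\oplus v)W$ and $W'$ agree on $H$. The elements $1\oplus v$ and $1\oplus v'$ commute with $g\oplus1$ and $z\oplus1$ and fix $\Omega$. This proves the first assertion.

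Let $W_1,W_2$ be dilations of $T_1,T_2$ on the same space $E\supset H$, and let $\tau=(\sqrt s,\sqrt{1-s})\in\C^2$. Denote by $\hat g,\hat z$ the extensions of $g,z$ to $E$ by the unit. On $E\oplus E=E\otimes\C^2$, the state of
$$(\hat g\oplus\hat g)(W_1\oplus W_2)(\hat z\oplus\hat z)$$
at $\Omega\otimes\tau$ gives to $a$ the value $s\beta_{g,z}(T_1)+(1-s)\beta_{g,z}(T_2)$. On the other hand, $H\otimes\tau$ reduces the two outer factors, which act on it as $g$ and $z$, and $W_1\oplus W_2$ compresses to $sT_1+(1-s)T_2$. The same value is therefore $\beta_{g,z}(sT_1+(1-s)T_2)$.
\end{proof}

The central subgroup $\T$ defines a continuous action $\gamma$ on $A$, by $z\circ\gamma_\lambda=\lambda z$. This action preserves $\cL$. Let
$$\cE=\{a\in\cL:\gamma_\lambda(a)=\lambda a\text{ for all }\lambda\in\T\}.$$
For example, $t\in\cE$.

\begin{lm}\label{linear}
The space $\cL$ is spanned by $1$, the elements of $\cE$ and their adjoints. If $a\in\cE$, each $\beta_{g,z}$ extends to a complex linear functional on $B(H)$, and
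\begin{equation}\label{bimodule}
(wzw')(a)=w\,z(a)\,w'\qquad(z\in\tG(H),\ w,w'\in U(H)).
\end{equation}
\end{lm}

\begin{proof}
Let $a\in\cL$. By Lemma~\ref{affine}, $\lambda\mapsto\phi_{z,\Omega}(\gamma_\lambda(a))=\beta_{1,z}(\lambda)$ is the restriction to $\T$ of an affine function on the disc. So $a$ has Fourier components only in degrees $-1$, $0$ and $1$. The component of degree $0$ takes the value $\beta_{1,z}(0)$ in the state $\phi_{z,\Omega}$. To compute it, dilate $0$ to the flip $W$ of $H\oplus H$. Since $W(z\oplus1)=(1\oplus z)W$, we find $\beta_{1,z}(0)=\langle\Omega,W(a)\Omega\rangle$. As $W$ is a multiple of the flip of $\C^2$, this number does not depend on $H$, $z$ or $\Omega$. The component of degree $0$ is thus a scalar, and the first assertion follows.

Let $a\in\cE$. Then $\beta_{g,z}(\lambda T)=\lambda\beta_{g,z}(T)$ for $\lambda\in\T$, and an affine function with this property is complex linear.

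Fix $z$ and $\Omega$. The number $\langle\Omega,(wzw')(a)\Omega\rangle$ depends only on the unit vectors $\eta=w^*\Omega$ and $\xi=w'\Omega$. Call it $b(\eta,\xi)$. It equals $\beta(w)$, where $\beta=\beta_{1,zw'}$. Let $P$ be the projection onto $\C\Omega$. The unitary $2P-1$ fixes $\Omega$, so $\beta((2P-1)T)=\beta(T)$ for unitary $T$, and then for all $T$. Hence $b(\eta,\xi)=\beta(Pw)$, and $Pw$ is the operator $\langle\eta,\cdot\rangle\Omega$. Thus $b(\cdot,\xi)$ is the restriction of an antilinear functional. Symmetrically, $b(\eta,\cdot)$ is the restriction of a linear one. So $b$ extends to a sesquilinear form.

By~\eqref{conj}, $b(\xi,\xi)=\langle\xi,z(a)\xi\rangle$. Polarization gives $b(\eta,\xi)=\langle\eta,z(a)\xi\rangle$. As $\Omega$ is arbitrary, this is~\eqref{bimodule}.
\end{proof}

\subsection*{Step 3}
Let $V$ be the Banach dual of $\cE$, and let $V_1$ be its closed unit ball. For $g\in\tG(H)$ and $\eta,\xi\in H$, define $g_{\eta,\xi}\in V$ by $g_{\eta,\xi}(a)=\langle\eta,g(a)\xi\rangle$. By~\eqref{bimodule},
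\begin{equation}\label{coeff}
(wgw')_{\eta,\xi}=g_{w^*\eta,w'\xi}.
\end{equation}
The restrictions of the states to $\cE$ form a weak$^*$ compact convex subset of $V_1$. By~\eqref{coeff}, this subset contains $g_{\eta,\xi}$ for all unit vectors $\eta,\xi$. It is thus balanced and norming, so it equals $V_1$. By Lemmas~\ref{separation} and~\ref{linear}, two states have the same image in $V_1$ exactly when they are equivalent.

\begin{prop}\label{banach}
The space $V$ is a Banach algebra, with unit $\delta|_\cE$, for a product such that
$$(\phi|_\cE)(\psi|_\cE)=(\phi\star_B\psi)|_\cE\qquad(\phi,\psi\in S).$$
This product is jointly weak$^*$ continuous on $V_1$. There is an isometric and weak$^*$ continuous algebra involution $\sharp$ such that $(g_{\eta,\xi})^\sharp=(g^{-1})_{\xi,\eta}$. Finally, for $g,z\in\tG(H)$, a unit vector $\Omega$ and an orthonormal basis $(\xi_i)$ of $H$,
\begin{equation}\label{product}
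(gz)_{\Omega,\Omega}=\sum_i g_{\Omega,\xi_i}\,z_{\xi_i,\Omega},
\end{equation}
where the finite partial sums converge weak$^*$.
\end{prop}

\begin{proof}
Let $g$ and $z$ act on $\C\Omega\oplus H^\circ$ and $\C\Omega\oplus H'^\circ$, with states $\phi$ and $\psi$ at $\Omega$. Extend both by the unit to $\C\Omega\oplus H^\circ\oplus H'^\circ$. We say that they are then in \emph{glued position}. The extended $g$ and $z$ are boolean independent on $\ker\delta$, so $\phi_{gz,\Omega}=\phi\star_B\psi$. Gluing three spaces shows that $\star_B$ is associative. It has unit $\delta$, and it is jointly weak$^*$ continuous by the formula for words.

If $k,k'$ act on $\C\Omega\oplus H^\circ$ and fix $\Omega$, they commute with $z$, so $(kgk')z=k(gz)k'$. The same argument applies to the second variable. Thus $\star_B$ induces a product on $V_1$. It is jointly continuous because $S\times S\to V_1\times V_1$ is a quotient map.

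We check that this product is affine in the first variable. Let $g_1,g_2$ have states $\phi_1,\phi_2$, and put each of them in glued position with $z$. For $\tau=(\sqrt s,\sqrt{1-s})$, the state of $(g_1\oplus g_2)(z\oplus z)$ at $\Omega\otimes\tau$ is $s\,\phi_1\star_B\psi+(1-s)\,\phi_2\star_B\psi$. Write $z\oplus z=z_\tau z_{\tau^\perp}$, where $z_\tau$ acts as $z$ on $(\C\Omega\oplus H'^\circ)\otimes\tau$ and trivially elsewhere. The factor $z_{\tau^\perp}$ fixes $\Omega\otimes\tau$, so it can be dropped without changing the class. What remains is the product of $g_1\oplus g_2$ and $z_\tau$, which are in glued position at $\Omega\otimes\tau$. Its state is $(s\phi_1+(1-s)\phi_2)\star_B\psi$.

For $\lambda\in\T$, the extension of $\lambda g$ differs from $\lambda$ times the extension of $g$ by a left factor fixing $\Omega$. So the product is also $\T$-homogeneous in the first variable. The second variable is symmetric, and the product extends to a contractive bilinear product on $V$.

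The map $a\mapsto\Sigma(a)^*$ preserves $\cE$. We set $v^\sharp(a)=\overline{v(\Sigma(a)^*)}$. This gives the stated formula, and $(vv')^\sharp=v'^\sharp v^\sharp$ because $(gz)^{-1}=z^{-1}g^{-1}$.

It remains to prove~\eqref{product}. Fix $a\in\cE$, and write $H=\C\Omega\oplus H^\circ$. Let $P_\xi$ denote the projection onto $\C\xi$. We dilate $P_\Omega$ to the unitary $W$ of $\C\Omega\oplus H^\circ\oplus H^\circ$ which fixes $\Omega$ and exchanges the two copies of $H^\circ$. In the expression
$$(g\oplus1)W(z\oplus1)=(g\oplus1)\cdot W(z\oplus1)W^{-1}\cdot W,$$
the first two factors are in glued position and the last one fixes $\Omega$. Hence $\beta_{g,z}(P_\Omega)=(g_{\Omega,\Omega}z_{\Omega,\Omega})(a)$. If $w$ is a unitary with $w\Omega=\xi_i$, we deduce from~\eqref{coeff} that
$$\beta_{g,z}(P_{\xi_i})=\beta_{gw,w^*z}(P_\Omega)=(g_{\Omega,\xi_i}z_{\xi_i,\Omega})(a).$$
Let $P$ run over the finite sums of the $P_{\xi_i}$. The dilations $\left(\begin{smallmatrix}P&1-P\\1-P&P\end{smallmatrix}\right)$ converge strongly to $1$, so $\beta_{g,z}(P)$ tends to $\beta_{g,z}(1)=(gz)_{\Omega,\Omega}(a)$. We conclude by linearity of $\beta_{g,z}$.
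\end{proof}

\begin{lm}\label{expo}
If $X\in V$ and $X^\sharp=-X$, then $\exp(X)\in V_1$.
\end{lm}

\begin{proof}
Let $v=g_{\Omega,\Omega}\in V_1$. On $H\oplus H$, consider $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\zeta=(\Omega\oplus\Omega)/\sqrt2$. We have $(g\oplus1)J(g\oplus1)^{-1}=(g\oplus g^{-1})J$. By~\eqref{coeff}, the $(\zeta,\zeta)$ coefficient of this element is $(v^\sharp-v)/2$. The operator $\cos s+J\sin s$ is unitary, so the linearity in Lemma~\ref{linear} gives
$$\cos s+\tfrac12(v^\sharp-v)\sin s=\big((g\oplus1)(\cos s+J\sin s)(g\oplus1)^{-1}\big)_{\zeta,\zeta}\in V_1.$$
If $X^\sharp=-X$ and $\|X\|\leq1$, we take $v=-X$ and obtain $\cos s+X\sin s\in V_1$ for all real $s$. Then
$$\exp(sX)=\lim_{m\to\infty}\big(\cos(s/m)+X\sin(s/m)\big)^m\in V_1.\qedhere$$
\end{proof}

\subsection*{Step 4}
By Proposition~\ref{banach}, the set
$$K=\{v\in V_1:v^\sharp v=vv^\sharp=1\}$$
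is a compact group for the weak$^*$ topology. By Lemma~\ref{expo}, it contains $\exp(X)$ for every skew-adjoint $X$, so its linear span is norm dense in $V$. Evaluation therefore embeds $\cE$ into $C(K)$.

For $a\in\cE$ and $k,k'\in K$, the functional $v\mapsto(kvk')(a)$ is weak$^*$ continuous on $V_1$, so it belongs to $\cE$. Thus $K\times K$ acts isometrically on $\cE$. This action is strongly continuous, by joint continuity of the product on the compact set $V_1$. Let $\widetilde\Lambda$ be a set of representatives of the irreducible unitary representations of $K$ whose coefficients lie in $\cE$. For $\alpha\in\widetilde\Lambda$, of dimension $n_\alpha$, denote these coefficients by $u^\alpha_{ij}\in\cE$. By the Peter--Weyl theorem, they span a dense subspace of $\cE$. The maps
$$\pi_\alpha:V\to\M_{n_\alpha}(\C),\qquad\pi_\alpha(v)=v(u^\alpha),$$
are weak$^*$ continuous. They preserve products and involutions on $K$, hence on $V$.

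\begin{prop}\label{generate}
The matrices $u^\alpha$ are unitary and satisfy $\Delta(u^\alpha)=u^{\alpha(1)}u^{\alpha(2)}$. Their entries generate the $C^*$-algebra $A$.
\end{prop}

\begin{proof}
Applying $\pi_\alpha$ to~\eqref{product} and polarizing, we get $(gz)(u^\alpha)=g(u^\alpha)z(u^\alpha)$ for all $g,z\in\tG(H)$. The formula for $\sharp$ gives $g^{-1}(u^\alpha)=g(u^\alpha)^*$, and $\delta(u^\alpha)=1$. This proves the first assertion.

Suppose that $g(u^\alpha)=1$ for all $\alpha$. Then every vector state of $g$ agrees with $\delta$ on $\cE$, so it is equivalent to $\delta$. By Lemma~\ref{relation}, it is equal to $\delta$, and $g=1$. Since $\tG(H)$ is a group, two representations on $H$ which agree on the $C^*$-algebra $A_0$ generated by the $u^\alpha_{ij}$ are therefore equal.

We finish with the usual proof that epimorphisms of $C^*$-algebras are onto. If $A_0\neq A$, the Hahn--Banach theorem and the Jordan decomposition provide two distinct states which agree on $A_0$. Let $\pi$ be the direct sum of their GNS representations, with vectors $\Omega_1,\Omega_2$. The cyclic subspaces of $\Omega_1$ and $\Omega_2$ for $A_0$ are orthogonal and equivalent. So there is a unitary $w$ commuting with $\pi(A_0)$ such that $w\Omega_1=\Omega_2$. Then $w\pi w^{-1}$ and $\pi$ agree on $A_0$, hence on $A$. The two states are thus equal, a contradiction.
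\end{proof}

\subsection*{Step 5}
By Proposition~\ref{generate}, the map $g\mapsto(g(u^\alpha))_\alpha$ identifies $\tG(H)$ with a subgroup of $\prod_\alpha U(\C^{n_\alpha}\otimes H)$. This subgroup is closed for the product of the strong topologies, since it is defined by the vanishing of an ideal of the $C^*$-algebra of $\U{(n_\alpha)}$. We show that it is the whole product.

Consider first $H=\C$. For a finite set $F\subset\widetilde\Lambda$, the $*$-homomorphism $\bigoplus_{\alpha\in F}\pi_\alpha$ is onto, because the $u^\alpha_{ij}$ are linearly independent. Lifting skew-adjoint matrices and taking exponentials, we see that $K$ maps onto $\prod_{\alpha\in F}U(n_\alpha)$. By compactness, it maps onto $\prod_\alpha U(n_\alpha)$. If $g_{\Omega,\Omega}\in K$, each unitary $g(u^\alpha)$ has a unitary compression to $\C^{n_\alpha}\otimes\Omega$. Hence $\C\Omega$ reduces $g$, and $\phi_{g,\Omega}$ is a character. This proves that $\tG(\C)=\prod_\alpha U(n_\alpha)$.

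Now let $H$ be arbitrary, and fix $\alpha$. Let $Y$ be the set of self-adjoint $y\in\M_{n_\alpha}(\C)\otimes B(H)$ such that, for every real $s$, the family equal to $\exp(isy)$ at $\alpha$ and to $1$ elsewhere belongs to $\tG(H)$. By the Lie product formula, $Y$ is a norm closed real vector space. It contains $x\otimes p$ for every self-adjoint matrix $x$ and every projection $p$, as one sees from the representations $\chi(\cdot)p+\delta(\cdot)(1-p)$ with $\chi\in\tG(\C)$. By the spectral theorem, $Y$ contains every self-adjoint element. Every unitary operator is an exponential, so $\tG(H)$ contains each factor of the product. Being closed, it is the whole product.

Consequently, every representation of the $C^*$-algebra of $\U{(n_\alpha)}$ factors through its quotient $A$, and $\tG\simeq\prod_{\alpha\in\widetilde\Lambda}\U{n_\alpha}$. Finally, $t\in\cE$ and $(\phi\star_B\psi)(t)=\phi(t)\psi(t)$. So $t$ defines a character of $K$, and it is one of the $u^\alpha$. The kernel $G$ of evaluation at $t$ is the product of the remaining factors. This proves Theorem~\ref{cstar}.\qed

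\section{Haar states and Haar traces}\label{sechaar}

\begin{thm}\label{main}
A dual group has a free Haar trace if and only if it is compact, and every $C^*$-dual group has a free Haar trace. A dual group which is not compact has no Haar state and no Haar trace for any of the five convolutions.

Let $G$ be a compact dual group or a $C^*$-dual group, and write $G\simeq\U\bn$ with $\bn=(n_\alpha)_{\alpha\in\Lambda}$.
\begin{enumerate}
\item $G$ has a tensor Haar trace if and only if $|\Lambda|\leq1$ or all the $n_\alpha$ are equal to $1$.
\item For the free convolution, as well as for the tensor convolution, $G$ has a Haar state if and only if all the $n_\alpha$ are equal to $1$.
\item For each of the boolean, monotone and anti-monotone convolutions, $G$ has a Haar state if and only if it has a Haar trace, if and only if $\sum_\alpha n_\alpha\leq1$.
\end{enumerate}
\end{thm}

\begin{proof}
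Section~\ref{necessity} shows that compactness is necessary. By Theorems~\ref{algebraic} and~\ref{cstar}, we can then assume that $G=\U\bn$, and it suffices to work with the $*$-algebra generated by the $u^\alpha_{ij}$. The free Haar trace is constructed in Section~\ref{free}. Items (1) and (2) are proved in Section~\ref{tensor}, and item (3) in Section~\ref{boolean}.
\end{proof}

We will use the values of the five products of $h$ and $\phi$ on a word $a^{(2)}c^{(1)}a'^{(2)}$. For the free, tensor and anti-monotone products, the value is $h(c)\phi(aa')$. For the boolean and monotone products, it is
\begin{equation}\label{three}
\phi(a)\big(h(c)-\delta(c)\big)\phi(a')+\delta(c)\phi(aa').
\end{equation}
These values coincide when $\phi$ is a character.

\subsection{The necessity of compactness}\label{necessity}
Let $h$ be a Haar state or a Haar trace for one of the five convolutions. In the notation of Section~\ref{secalg}, let $F\subset C$ be a finite-dimensional subcoalgebra. The restriction of $\theta(\Id_\cA)$ to $F$ is an element of $V_F\otimes\cA$. Through a faithful representation of the algebra $V_F$, it becomes an invertible matrix $u\in\M_d(\cA)$ with $\Delta(u)=u^{(1)}u^{(2)}$.

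The matrix $Q=h(u^*u)$ is positive definite. Indeed, if $\xi\in\C^d$ and $\xi^*Q\xi=0$, the entries of $u\xi$ belong to the left ideal $\{a:h(a^*a)=0\}$. So do the entries of $\xi=u^{-1}u\xi$, which forces $\xi=0$.

Every $\chi\in G(\C)$ is a tracial state, so
$$Q=(h\star\chi)(u^*u)=\chi(u)^*Q\chi(u).$$
The matrices $\chi(u)$ are therefore bounded. This is condition (b) of Proposition~\ref{compact}, and $G$ is compact.

\subsection{The free Haar trace}\label{free}
From now on, $G=\U\bn$. A \emph{reduced word} is a product of matrices
$$u_1b_1u_2\cdots b_{r-1}u_r\qquad(r\geq1),$$
where each $u_i$ is some $u^\alpha$ or $(u^\alpha)^*$, the $b_i$ are rectangular scalar matrices of the appropriate sizes, and $\Tr(b_i)=0$ whenever $u_{i+1}=u_i^*$. By unitarity and induction on the length, $\cA$ is spanned by $1$ and the entries of the reduced words.

\begin{prop}\label{absorb}
There is a tracial state $h$ which vanishes on the entries of all reduced words. For any state $\phi$, we have $h\star_F\phi=h$ if and only if
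\begin{equation}\label{criterion}
\Tr\phi\big(u^\alpha b\,(u^\alpha)^*\big)=\Tr b\qquad(\alpha\in\Lambda,\ b\in\M_{n_\alpha}(\C)).
\end{equation}
Likewise, $\phi\star_Fh=h$ if and only if the same holds with $u^\alpha$ and $(u^\alpha)^*$ exchanged. In particular, $h$ is a free Haar trace.
\end{prop}

For $\U n$, the sufficiency of these two conditions was noticed by Weber~\cite[Remark 2.5]{CU}.

\begin{proof}
For a single factor $\U n$, we use the construction of~\cite{McC,CU}. Let $\tau$ be the free product trace on $\M_n(\C)\sqcup\C[\Z]$, and let $U$ be the generator of $\Z$. Send $u_{ij}$ to $E_{1i}UE_{j1}$, and equip the corner defined by $E_{11}$ with the tracial state $n\tau$. The $(i,j)$ entry of a reduced word then has trace
$$n\,\tau\big(U^{\pm1}b_1U^{\pm1}\cdots b_{r-1}U^{\pm1}E_{ji}\big).$$
Split each scalar matrix into its traceless part and a multiple of $1$. Only powers of $U$ of the same sign can merge, so this expression vanishes by freeness.

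In general, let $h$ be the free product of these traces over $\alpha\in\Lambda$. An entry of a reduced word is a linear combination of alternating products of entries of reduced words in a single $u^\alpha$. So $h$ vanishes on it.

Assume~\eqref{criterion}. The image of a reduced word by $\Delta$ has the form
$$B_0\,u_1^{(1)}B_1\,u_2^{(1)}\cdots u_r^{(1)}B_r,$$
where the $B_i$ are matrices over the second leg. When $u_{i+1}=u_i^*$, the matrix $B_i$ is either $b_i$ or the copy of $u^\alpha b_i(u^\alpha)^*$ in the second leg. In both cases $\Tr\phi(B_i)=0$. Write each $B_i$ as $\phi(B_i)+(B_i-\phi(B_i))$ and expand. In every term, the maximal strings of letters $u_i^{(1)}$ joined by scalar matrices are reduced words. All the entries are thus linear combinations of nonempty alternating products of centered elements. So $h\star_F\phi$ vanishes on the reduced words, and it equals $h$.

Conversely, let $u=u^\alpha$. Since $h(ucu^*)=\tr_{n_\alpha}(c)1$ for every scalar matrix $c$, we have
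$$(h\star_F\phi)(ubu^*)=h\big(u\,\phi(ubu^*)\,u^*\big)=\tr_{n_\alpha}\big(\phi(ubu^*)\big)1.$$
So $h\star_F\phi=h$ implies~\eqref{criterion}. The other side is symmetric. If $\phi$ is tracial, then $\Tr\circ\,\phi$ is a trace on $\M_{n_\alpha}(\cA)$, and both conditions hold.
\end{proof}

\subsection{The tensor Haar trace, and the free and tensor Haar states}\label{tensor}
Suppose first that all the $n_\alpha$ are equal to $1$. Then $\cA$ is the algebra of a free group and $h$ is its canonical trace. The conditions of Proposition~\ref{absorb} hold for every state, so $h$ is a free Haar state. The tensor convolution is the pointwise product of functions on the free group, so $h$ is also a tensor Haar state, and a tensor Haar trace. When $|\Lambda|=1$, a tensor Haar trace exists by Theorem~\ref{known}.

Suppose now that $n=n_\alpha\geq2$ for some $\alpha$, and let $h$ be any state. Put $u=u^\alpha$, and for $b\in\M_n(\C)$ let
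$$y(b)=\frac1n\sum_i(ubu^*)_{ii}\in\cA.$$
Let $g\in G(\M_n(\C))$ be any element with $g(u_{ij})=E_{ji}$. Then $g(u)$ is the flip of $\C^n\otimes\C^n$, so $g((ubu^*)_{ij})=\delta_{ij}b$. For every state $\rho$ on $\M_n(\C)$, and for both the free and the tensor convolution, we obtain
$$\big(h\star(\rho\circ g)\big)(y(b))=\rho(b).$$
The right-hand side depends on $\rho$, so $h$ is not a Haar state. This proves item (2).

Assume moreover that there is an index $\alpha'\neq\alpha$. Put $v=u^{\alpha'}$ and $m=n_{\alpha'}$, and consider
$$a=\frac1m\sum_{p,q=1}^m y(E_{11})\,v_{pq}\,y(E_{11})\,v_{pq}^*.$$
For $w\in U(n)$, choose $g_w$ as above, with in addition $g_w(v_{pq})=\delta_{pq}w$. The state $\phi_w=\tr_n\circ\,g_w$ is tracial. Let $j:\cA\to\cA\otimes\M_n(\C)$ be the group product of $\Id\otimes1$ and $1\otimes g_w$, so that $h\star_T\phi_w=(h\otimes\tr_n)\circ j$. We have $j(y(b))=1\otimes b$ and $j(v_{pq})=v_{pq}\otimes w$. Since $\sum_{p,q}v_{pq}v_{pq}^*=m$, it follows that
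$$(h\star_T\phi_w)(a)=\tr_n(E_{11}wE_{11}w^*)=\frac{|w_{11}|^2}n.$$
This depends on $w$, so $h$ is not a tensor Haar trace. This proves item (1).

\subsection{The boolean, monotone and anti-monotone cases}\label{boolean}
If $\sum_\alpha n_\alpha\leq1$, then $G$ is trivial or equal to $\U1$, and Theorem~\ref{known} provides a Haar state, which is tracial. Otherwise we adapt the computation of~\cite[Sections 2.3 and 2.4]{CU}.

Let $u$ be a finite direct sum of distinct matrices $u^\alpha$, of size at least $2$. Let $\phi_1$ and $\phi_2$ be the tracial states given by the Haar measures of the scalar circle $\T\subset G(\C)$ and of the whole group $G(\C)$. Both vanish on $u$. By~\eqref{three}, for every state $h$,
$$(h\star_B\phi_i)(u^*E_{12}u)=(h\star_M\phi_i)(u^*E_{12}u)=\phi_i(u^*E_{12}u).$$
Exchanging the legs gives $(\phi_i\star_{AM}h)(uE_{12}u^*)=\phi_i(uE_{12}u^*)$. In both formulas, the right-hand side is $E_{12}$ for $i=1$. It is $0$ for $i=2$, because $\phi_2$ is invariant under translation by diagonal unitary matrices. Hence no state absorbs both $\phi_1$ and $\phi_2$. This proves item (3), and completes the proof of Theorem~\ref{main}.

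\begin{thebibliography}{99}
\bibitem{Bar} I.~Baraquin, \emph{Stochastic aspects of the unitary dual group}, arXiv:1905.05589.
\bibitem{BCFMW} I.~Baraquin, G.~C\'ebron, U.~Franz, L.~Maassen and M.~Weber, \emph{De Finetti theorems for the unitary dual group}, SIGMA 18 (2022), 067.
\bibitem{BH} G.~M.~Bergman and A.~O.~Hausknecht, \emph{Cogroups and co-rings in categories of associative rings}, Math. Surveys Monogr. 45, Amer. Math. Soc., 1996.
\bibitem{Ber} I.~Berstein, \emph{On co-groups in the category of graded algebras}, Trans. Amer. Math. Soc. 115 (1965), 257--269.
\bibitem{Bro} L.~G.~Brown, \emph{Ext of certain free product $C^*$-algebras}, J. Operator Theory 6 (1981), 135--141.
\bibitem{CU} G.~C\'ebron and M.~Ulrich, \emph{Haar states and L\'evy processes on the unitary dual group}, J. Funct. Anal. 270 (2016), 2769--2811. Numbering refers to the preprint arXiv:1505.08083.
\bibitem{Fre} B.~Fresse, \emph{Cogroups in algebras over an operad are free algebras}, Comment. Math. Helv. 73 (1998), 637--676.
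\bibitem{Kan} D.~M.~Kan, \emph{On monoids and their dual}, Bol. Soc. Mat. Mexicana (2) 3 (1958), 52--61.
\bibitem{Law} J.~D.~Lawson, \emph{Embeddings of compact convex sets and locally compact cones}, Pacific J. Math. 66 (1976), 443--453.
\bibitem{McC} K.~McClanahan, \emph{$C^*$-algebras generated by elements of a unitary matrix}, J. Funct. Anal. 107 (1992), 439--457.
\bibitem{Mil} J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Stud. 72, Princeton Univ. Press, 1971.
\bibitem{Mur} N.~Muraki, \emph{The five independences as natural products}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 6 (2003), 337--371.
\bibitem{Ner} Yu.~A.~Neretin, \emph{Categories of symmetries and infinite-dimensional groups}, Oxford Univ. Press, 1996.
\bibitem{Swe} M.~E.~Sweedler, \emph{Hopf algebras}, Benjamin, 1969.
\bibitem{Voi} D.~Voiculescu, \emph{Dual algebraic structures on operator algebras related to free products}, J. Operator Theory 17 (1987), 85--98.
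\bibitem{Wor} S.~L.~Woronowicz, \emph{Compact matrix pseudogroups}, Comm. Math. Phys. 111 (1987), 613--665.
\bibitem{Zha} J.~J.~Zhang, \emph{H-algebras}, Adv. Math. 89 (1991), 144--191.
\end{thebibliography}

\end{document}
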